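\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{ass}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\dth}{\partial_\theta}
\newcommand{\dthth}{\partial_{\theta\theta}}
\newcommand{\rmax}{r_{\max}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\numberwithin{equation}{section}

\title{Sharpness of the two thresholds in a bistable equation\\ with nonlocal competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a replicator-mutator equation with competition through the total mass and an Allee effect acting at densities of order $\eps$. Alfaro, Chane Ki Chune and Roques showed that both small and large initial data may go extinct while intermediate ones survive. They left open the sharpness of the two transitions and the convergence of surviving solutions. We prove both for small $\eps$, for symmetric unimodal fitness functions $r$ that are negative at infinity and a nonincreasing per capita Allee mortality. Every symmetric unimodal solution converges to one of exactly three stationary states. For sufficiently high plateau data, the widths leading to survival form a closed interval, which is bounded if and only if $\int d\theta/(1+|r|)=+\infty$. For the fitness $\rmax-\alpha^2\theta^2$, we also prove the conjectured dependence on the strength of selection: the fate of large data changes when $\alpha$ is of order $\eps$.
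\end{abstract}

\section{Introduction}\label{s:intro}

This paper deals with the long time behavior of the nonnegative solutions of
\begin{equation}\label{eq:main}
\dt u=\dthth u+r(\theta)u-\rho(t)u-f_\eps(u),\quad t>0,\ \theta\in\R,
\end{equation}
where
\[
\rho(t):=\int_\R u(t,\theta)\,d\theta,\qquad f_\eps(s):=\eps f(s/\eps),\qquad \eps>0.
\]
The function $f\ge0$ is bounded, with $f(0)=0$ and $f'(0)>\rmax:=\sup r$. We pay special attention to the plateau data
\begin{equation}\label{eq:plateau}
u(0,\cdot)=H\,\1_{(-L,L)},\qquad H>0,\ L>0.
\end{equation}

\paragraph{Biological context.} Here $u$ is the density of a population structured by a trait $\theta$, which mutates by diffusion and has fitness $r(\theta)$. All individuals compete for one resource. When $f\equiv0$ this is the replicator-mutator equation, which reduces to a linear problem and for which survival does not depend on the initial datum \cite{AC,AV}. The term $f_\eps$ was added in \cite{ACR}, with pathogen spillover in mind, to prevent traits of tiny density from growing. Small values of $\eps$ are therefore natural.

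\paragraph{The local bistable problem.} For $\dt u=\dthth u+k(u)$ with $k$ bistable, an increasing family of compactly supported data contains at most one element that neither vanishes nor invades, and the corresponding solution converges to a ground state \cite{Zla,DM}. See \cite{Pol,MZ} for other methods, \cite{ADHR} for recent results on plateau data, and \cite{Hu} for nonlocal dispersal. These works use the comparison principle, which fails for \eqref{eq:main}. Even convergence cannot be taken for granted, since an integral term in a scalar parabolic equation can produce oscillations and more complicated dynamics \cite{FP,LX}.

\paragraph{Two thresholds \cite{ACR}.} Alfaro, Chane Ki Chune and Roques proved that small data go extinct, and that large data do so too when $r$ is bounded from below. They obtained lower bounds on $\rho$ for two specially scaled families of coefficients, and constructed two stationary states for constant $r$. Two branches of stationary states also appear in the related cutoff model of Kessler and Shnerb \cite{KS}.

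From simulations with the data \eqref{eq:plateau}, the authors of \cite{ACR} identified four scenarios as $L$ increases:
\begin{itemize}
\item[\textbf{(E)}] extinction for every $L$;
\item[\textbf{(E$^*$)}] convergence to a positive stationary state for one value of $L$, and extinction otherwise;
\item[\textbf{(EPE)}] such convergence for $L\in[L_*,L^*]$, and extinction otherwise;
\item[\textbf{(EP)}] such convergence for $L\ge L_*$, and extinction otherwise.
\end{itemize}
They raised two problems. The first, which they considered out of reach, is to prove that the thresholds are sharp, with convergence as described. The second is to prove that, for $r=\rmax-\alpha^2\theta^2$, the extinction of large data depends on $\alpha$.

\paragraph{New results.} For small $\eps$ and a wide class of fitness functions, we establish \textbf{(E)}, \textbf{(EPE)} and \textbf{(EP)}, and we identify all the limits. An integral condition on $r$ decides between the last two scenarios. To our knowledge, neither sharpness nor convergence of surviving solutions was known for \eqref{eq:main}. We also answer the second problem, and we show that general increasing families of data can have arbitrarily many thresholds.

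The second threshold is the delicate one. The masses of two solutions need not remain ordered. We show that the integrals $\int_0^t\rho$ are ordered, up to an error that is small compared with the distance between the data, and that this is enough to compare the solutions near the fitness optimum.

Several of our tools come from earlier work. Multiplication by $\exp\int_0^t\rho$ is the usual way to linearize the replicator-mutator equation. Chebyshev's integral inequality and an exponential barrier were applied to \eqref{eq:main} in \cite{ACR}. Sharpness is deduced from the instability of threshold solutions in \cite{Pol}, such solutions are identified through the energy in \cite{MZ}, and our cone argument comes from stable manifold theory \cite{Hen}.

\paragraph{Organization of the paper.} Section~\ref{s:results} contains the hypotheses and statements. Basic estimates are collected in Section~\ref{s:apriori}. Convergence is proved in Section~\ref{s:conv}, and the thresholds are studied in Section~\ref{s:thresholds}.

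\section{Assumptions and main results}\label{s:results}

The first assumption is always in force.

\begin{ass}[Fitness and Allee effect]\label{ass:basic}
The function $r\in C^1(\R)$ satisfies $0<\rmax<+\infty$ and $r(\theta)\ge-C(1+\theta^2)$ for some $C>0$. The function $f\in C^1([0,+\infty))$ is nonnegative, $f$ and $f'$ are bounded, $f(0)=0$ and $f'(0)>\rmax$.
\end{ass}

We set $C_f:=\|f'\|_\infty$, $g(s):=f(s)/s$ and $g(0):=f'(0)$, so that $0\le g\le C_f$. We fix $s_0>0$ such that $g>\rmax$ on $[0,s_0]$. A datum is \emph{admissible} if it is nonnegative, nontrivial and bounded by $Ce^{-c|\theta|}$ for some $C,c>0$. A function is \emph{radially nonincreasing} if it is even and nonincreasing on $[0,+\infty)$. Unless otherwise stated, integrals are taken over $\R$ and limits as $t\to+\infty$ hold in $L^1\cap L^\infty$.

The first two theorems need two more assumptions.

\begin{ass}[Monotone Allee effect]\label{ass:g}
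The function $g$ is nonincreasing, and $sf'(s)$ is bounded.
\end{ass}

\begin{ass}[One viable optimum]\label{ass:r}
The function $r$ is radially nonincreasing, $r_\infty:=\lim_{|\theta|\to\infty}r(\theta)\in[-\infty,0)$, and the top $\lambda$ of the spectrum of $\dthth+r$ in $L^2(\R)$ is positive.
\end{ass}

Then $\lambda$ is a simple isolated eigenvalue, and we call $\phi>0$ its eigenfunction with $\int\phi=1$. These assumptions hold for the function $f(s)=15s(1-s/2)_+^2$ and the three nonconstant fitness functions simulated in \cite{ACR}.

\begin{thm}[Convergence]\label{th:conv}
Let Assumptions \ref{ass:g} and \ref{ass:r} hold. For all small $\eps>0$, equation \eqref{eq:main} has exactly two positive, integrable, radially nonincreasing stationary states $p_1$ and $p_2$. Every solution with an admissible radially nonincreasing datum converges to $0$, $p_1$ or $p_2$.

As $\eps\to0$, we have $p_1/\eps\to Q$ and $p_2\to\lambda\phi$ uniformly, where $Q$ is the unique positive radially nonincreasing solution of $Q''+rQ=f(Q)$.
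\end{thm}

Our main result describes the outcome for plateau data. We write $A\asymp B$ when $A/B$ lies between two positive constants.

\begin{thm}[Sharp thresholds]\label{th:sharp}
Let Assumptions \ref{ass:g} and \ref{ass:r} hold, and let $u$ solve \eqref{eq:main}--\eqref{eq:plateau}. There is $h_c\in(0,+\infty)$, depending only on $r$ and $f$, with the following properties.
\begin{itemize}
\item[(i)] If $H\le h_c\eps$, then $u(t)\to0$ for every $L>0$.
\item[(ii)] For every $h_1>h_c$ there is $\eps_1>0$ such that, for all $\eps\in(0,\eps_1]$ and all $H\ge h_1\eps$, there are $0<L_*<L^*\le+\infty$ for which
\[
\lim_{t\to+\infty}u(t)=
\begin{cases}
0&\text{if }L<L_*\text{ or }L>L^*,\\
p_1&\text{if }L=L_*\text{ or }L=L^*,\\
p_2&\text{if }L_*<L<L^*.
\end{cases}
\]
\item[(iii)] In (ii), $L^*$ is finite if and only if
\begin{equation}\label{eq:div}
\int_\R\frac{d\theta}{1+|r(\theta)|}=+\infty.
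\end{equation}
Moreover $L_*\asymp\eps/H$ and, under \eqref{eq:div}, $\int_0^{L^*}\frac{d\theta}{1+|r(\theta)|}\asymp1/\eps$, with constants depending only on $r$, $f$, $h_1$.
\end{itemize}
\end{thm}

For instance, if $r(\theta)\sim-|\theta|^\beta$ at infinity, then \textbf{(EPE)} holds for $0\le\beta\le1$ and \textbf{(EP)} holds for $1<\beta\le2$. Thus the second threshold does not require $r$ to be bounded from below. Its existence comes from the next criterion, which needs no symmetry, monotonicity or smallness.

\begin{thm}[Extinction for large data]\label{th:ext}
Let $r_*(\theta):=\min_{[\theta-1,\theta+1]}r$. If $u_0$ is admissible and
\[
\int_\R\frac{u_0(\theta)}{4+\rmax-r_*(\theta)}\,d\theta\ \ge\ \frac{e^{\rmax+C_f}}{s_0\,\eps}\,\|u_0\|_\infty,
\]
then the solution of \eqref{eq:main} starting from $u_0$ tends to $0$.
\end{thm}

When $r$ is bounded from below, the left-hand side is at least $c\|u_0\|_1$, and we recover \cite[Theorem 2.2]{ACR}.

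For a fixed quadratic fitness with $\lambda>0$, Theorem~\ref{th:sharp} gives \textbf{(EP)} once $\eps$ is small. The next result is uniform in the strength of selection, and includes constant fitness with the convention $1/0=+\infty$.

\begin{thm}[Critical strength of selection]\label{th:quad}
Let $r(\theta)=\rmax-\alpha^2\theta^2$ with $0\le\alpha\le\min(1,\rmax/8)$, and let $g$ be nonincreasing. There are $c_1,C_1,\rho_0>0$, depending only on $\rmax$ and $f$, such that for all $H\ge1$, $L\ge1$ and $\eps>0$, the solution of \eqref{eq:main}--\eqref{eq:plateau} satisfies
\begin{align*}
\liminf_{t\to+\infty}\rho(t)\ge\rho_0&\qquad\text{if }\min(L,1/\alpha)\le c_1/\eps,\\
u(t)\to0&\qquad\text{if }\min(L,1/\alpha)\ge C_1/\eps.
\end{align*}
\end{thm}

Let $\eps\le c_1$, and recall that small $L$ always leads to extinction. If $\alpha\le\eps/C_1$, we find extinction, survival and extinction again as $L$ increases. If $\alpha\ge\eps/c_1$, every $L\ge1$ leads to survival.

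Finally, Theorem~\ref{th:sharp} does not extend to all the increasing families allowed in \cite{ACR}.

\begin{prop}[Many thresholds]\label{prop:many}
Let Assumptions \ref{ass:g} and \ref{ass:r} and condition \eqref{eq:div} hold, and let $\eps$ be small. For every integer $j\ge1$ there is an increasing, uniformly bounded, $L^1$-continuous family $(u_0^\sigma)_{\sigma\ge0}$ of Lipschitz, compactly supported, radially nonincreasing data, with $u_0^0=0$ and $\|u_0^\sigma\|_1\to+\infty$, along which the limit switches at least $2j$ times between $0$ and $p_2$.
\end{prop}

\begin{rem}
Theorem~\ref{th:sharp} leaves out a window $h_c<H/\eps<h_c+o(1)$, which is the only place where \textbf{(E$^*$)} can occur. We do not prove sharpness in this window, nor when $r_\infty\ge0$, nor when $\eps$ is not small in terms of $r$ and $f$.
\end{rem}

\section{A priori properties}\label{s:apriori}

The letters $c,C$ denote positive constants that depend only on $r$ and $f$, unless otherwise stated. Constants $C_T$ may also depend on $T$.

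\subsection{The Cauchy problem}

The function $U:=u/\eps$ solves
\begin{equation}\label{eq:U}
\dt U=\dthth U+rU-\rho U-f(U),\qquad\rho=\eps\int U.
\end{equation}
We allow $\eps=0$ in \eqref{eq:U}, and call this case the \emph{local problem}.

Let $G(t)$ be the heat semigroup and $S(t)$ the semigroup generated by $\dthth+r$. The latter is strongly continuous in $L^1$, has a symmetric kernel, and satisfies $0\le S(t)\le e^{\rmax t}G(t)$. The remaining terms of \eqref{eq:U} are locally Lipschitz in $L^1$. Hence each admissible datum gives a unique global mild solution, with $0\le U(t)\le S(t)U(0)$, which is classical for $t>0$. It coincides with the solution of \cite{ACR} for the data considered there. It decays exponentially in $\theta$, locally uniformly in time, so that \eqref{eq:U} can be integrated against polynomial weights. In particular $\rho'\le\rho(\rmax-\rho)$, whence
\begin{equation}\label{eq:rho}
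\rho(t)\le\max(\rho(0),\rmax),\qquad\rho(t)\le\rmax+1/t.
\end{equation}
If $r$ and $U(0)$ are radially nonincreasing, so is $U(t)$. This follows from the maximum principle for $U(t,2\theta_0-\theta)-U(t,\theta)$ on $\{\theta>\theta_0\}$, for each $\theta_0>0$.

The difference $w=\tilde U-U$ of two solutions satisfies
\begin{equation}\label{eq:w}
\dt w=\dthth w+(r-k)w-\tilde\rho w-\eps U\int w,\qquad k:=\int_0^1f'(U+sw)\,ds.
\end{equation}
Duhamel's formula and Gronwall's lemma give
\begin{equation}\label{eq:lip}
\|w(t)\|_1+\sqrt t\,\|w(t)\|_\infty\le C_T\|w(0)\|_1,\qquad0<t\le T,
\end{equation}
where $C_T$ depends on an upper bound for $\rho(0)$ and $\tilde\rho(0)$, but not otherwise on $\eps$.

We call $U$ \emph{vanishing} if $\|U(t)\|_\infty<s_0$ for some $t>0$. From that time on, $U\le s_0$ and $\dt U\le\dthth U-cU$, so $U(t)\to0$.

\subsection{Cumulated competition and proof of Theorem \ref{th:ext}}

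Write $U(0)=hv_0$ with $h>0$, and set
\[
n(t):=\frac1h\exp\int_0^t\rho,\qquad v:=nU,\qquad\Phi(v,n):=nf(v/n).
\]
Then
\begin{equation}\label{eq:vn}
\dt v=\dthth v+rv-\Phi(v,n),\qquad n'=\eps\int v,\qquad v(0)=v_0,\quad n(0)=1/h.
\end{equation}
Since $0\le\Phi\le C_fv$, we have $e^{-C_ft}S(t)v_0\le v(t)\le S(t)v_0$. The contribution of a trait to $n$ is measured by the weight
\[
W:=\int_0^1S(t)1\,dt\le e^{\rmax}.
\]
Indeed, the symmetry of $S$ gives
\begin{equation}\label{eq:n1}
\frac1h+e^{-C_f}\eps\int Wv_0\le n(1)\le\frac1h+\eps\int Wv_0.
\end{equation}
We also have
\begin{equation}\label{eq:U1}
\|U(1)\|_\infty\le e^{\rmax}\min(\|v_0\|_1,\|v_0\|_\infty)/n(1).
\end{equation}
From $S(t+s)1\le e^{\rmax s}S(t)1$ we deduce
\begin{equation}\label{eq:SW}
\int_0^TS(t)1\,dt\le C_TW,\qquad S(t)1\le e^{\rmax t}W\quad\text{for }t\ge1.
\end{equation}

\begin{lemma}\label{lem:W}
We have $W\ge1/(4+\rmax-r_*)$. If $r$ is radially nonincreasing, then
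\[
W(\theta)\le\frac C{1+|r(\theta/2)|}+Ce^{-\theta^2/16}.
\]
In that case $J(L):=\int_{-L}^LW$ satisfies $1+J(L)\asymp1+\int_0^L\frac{d\theta}{1+|r(\theta)|}$.
\end{lemma}

\begin{proof}
Let $\beta=\pi^2/4+\rmax-r_*(\theta)$. Comparison with $e^{-\beta t}\cos(\pi(\cdot-\theta)/2)$ on $(\theta-1,\theta+1)$ gives $W(\theta)\ge\int_0^1e^{-\beta t}dt\ge1/(1+\beta)$.

For the upper bound, split the Feynman--Kac formula according to whether the path issued from $\theta$ reaches $\theta/2$ before time $t$. This gives
\[
S(t)1(\theta)\le e^{tr(\theta/2)}+e^{\rmax t-\theta^2/(16t)},
\]
and we integrate in $t$. The estimate on $J$ follows from the two bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ext}]
Take $v_0=u_0$ and $h=1/\eps$. Then \eqref{eq:n1}, \eqref{eq:U1} and Lemma~\ref{lem:W} give $\|U(1)\|_\infty<s_0$.
\end{proof}

\section{Convergence to stationary states}\label{s:conv}

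From here to the end of Subsection~\ref{ss:end}, Assumptions \ref{ass:g} and \ref{ass:r} hold, and all data are admissible and radially nonincreasing.

\paragraph{Proof outline.} We sort solutions into three classes according to their size. Those that remain of order $\eps$ approach $\eps Q$, and the hyperbolicity of $Q$ forces any two of them to approach each other. Those that become of order one approach $\lambda\phi$. For the latter, $f_\eps'$ is not small in the tails, and we control the tails by a dilation argument.

\subsection{Three classes of solutions}

Fix $\delta,R>0$ such that $r\le-\delta$ for $|\theta|\ge R$, and then $C_0$ such that $r\le C_0\phi-\delta$ on $\R$. Set
\[
\omega(\theta):=e^{-\sqrt\delta|\theta|/2},\qquad\text{so that}\quad G(t)\omega\le e^{\delta t/4}\omega.
\]
If $U\le M$ for $t\ge t_0$, comparison on $\{|\theta|>R\}$ gives
\begin{equation}\label{eq:tail}
U(t)\le CM\omega^2+e^{-\delta(t-t_0)}G(t-t_0)U(t_0),\qquad t\ge t_0.
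\end{equation}

\begin{lemma}\label{lem:gap}
Let $\cV$ be continuous, with $\cV\le-\delta$ outside a bounded set. Assume that the $L^2$ spectrum of $\dthth+\cV$ meets $[0,+\infty)$ only at a simple eigenvalue, with eigenfunction $\psi>0$, $\|\psi\|_2=1$. Let $\cT(t)$ be the associated semigroup and $\Pi z:=z-(\int z\psi)\psi$. Then there are $C,\gamma>0$ such that $\psi\le C\omega^2$ and
\[
\|\varpi\,\cT(t)\Pi z\|_1\le Ce^{-\gamma t}\|\varpi z\|_1\qquad\text{for }z\in L^1,\ t\ge0,\ \varpi\in\{1,\omega\}.
\]
\end{lemma}

\begin{proof}
The bound on $\psi$ follows from $\psi''\ge\delta\psi$ near infinity. It shows that $\Pi$ is bounded for both norms. Write $\cV=\min(\cV,-\delta)+\cV_1$, where $\cV_1$ is bounded and compactly supported. The semigroup $\cT_0$ associated with $\min(\cV,-\delta)$ is bounded by $e^{-3\delta t/4}$ for both norms.

By smoothing from $L^1$ to $L^2$ and the spectral theorem, $\|\cV_1\cT(s)\Pi z\|_1\le Ce^{-\gamma s}\|z\|_1$ for some $\gamma\in(0,3\delta/4)$. The formula $\cT(t)=\cT_0(t)+\int_0^t\cT_0(t-s)\cV_1\cT(s)\,ds$ then settles the case $\varpi=1$. The case $\varpi=\omega$ follows from it, because
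\[
\cT(t)\Pi z=\Pi\cT_0(t)z+\int_0^t\cT(t-s)\Pi\,\cV_1\cT_0(s)z\,ds
\]
and $|\cV_1|\le C\omega\le C$.
\end{proof}

The lemma applies to $\cV=r-\lambda$. In particular $\phi$ is radially nonincreasing, being a positive multiple of $\lim_{t\to+\infty}e^{-\lambda t}S(t)\1_{(-1,1)}$. We measure the size of a solution by
\[
a(t):=\int U(t)\phi.
\]

\begin{lemma}\label{lem:grow}
There are $K,c_0>0$ such that, for all small $\eps\ge0$, the following holds. If $a(t_0)>K$ for some $t_0\ge1$, then $\inf_{t\ge t_0}a(t)>0$ and, when $\eps>0$, $\liminf_{t\to+\infty}\eps a(t)\ge c_0$.
\end{lemma}

\begin{proof}
Let $y:=a^{-1}\int U$ and $F:=\|f\|_\infty$. We have $a'=(\lambda-\rho)a-\int f(U)\phi$, so
\[
\frac{y'}y=\frac{\int rU}{\int U}-\lambda+\left(\frac{\int g(U)\phi U}{\int\phi U}-\frac{\int g(U)U}{\int U}\right).
\]
As functions of $|\theta|$, $g(U)$ is nondecreasing and $\phi$ is nonincreasing. By Chebyshev's integral inequality for the measure $U\,d\theta$, the bracket is nonpositive. Hence $y'\le C_0-\lambda y$. Since $\eps y=\rho/a$, we deduce from \eqref{eq:rho} that
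\[
\eps y(t)\le\frac{\eps C_0}\lambda+\frac{\rmax+1}Ke^{-\lambda(t-t_0)}\le\frac{\lambda^2}{8F},\qquad t\ge t_0,
\]
provided $K\ge2F/\lambda$ is large and $\eps$ is small.

Now $\beta:=1/a$ satisfies $\beta'\le-\lambda\beta+F\beta^2+\eps y$. The right-hand side is negative at $\beta=\lambda/(2F)$, so $\beta$ stays below this value. Thus $\beta'\le-\lambda\beta/2+\eps y$, and $\limsup\beta\le2\eps C_0/\lambda^2$.
\end{proof}

We call $U$ \emph{growing} if $a(t)>K$ for some $t\ge1$, and \emph{critical} if it is neither vanishing nor growing. For small $\eps\ge0$ the three classes are disjoint. By \eqref{eq:lip}, vanishing and growing are open conditions on the datum in $L^1$. Moreover, \eqref{eq:n1} gives
\begin{equation}\label{eq:a1}
a(1)\ge\frac{e^{-C_f}\int v_0\phi}{1/h+\eps\int Wv_0}.
\end{equation}
So, for small $\eps\ge0$, the datum $h\1_{(-1,1)}$ is growing for large $h$. It is vanishing for small $h$ by \eqref{eq:U1}. By connectedness, critical solutions exist.

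\subsection{The ground state of the local problem}

The next comparison result requires no monotonicity of the nonlinearity.

\begin{lemma}\label{lem:ode}
Let $\theta_0\ge0$ and $j\in C^1([0,+\infty))$. Let $p,q\in C^2([\theta_0,+\infty))$ have negative derivatives on $(\theta_0,+\infty)$, and let $p,q,p',q'$ tend to $0$ at infinity. If
\[
p''+rp\ge j(p),\qquad q''+rq=j(q),\qquad p(\theta_0)\le q(\theta_0),
\]
then $p\le q$.
\end{lemma}

\begin{proof}
Otherwise let $(\theta_1,\theta_2)$, with $\theta_2\le+\infty$, be a component of $\{p>q\}$. Then $p=q$ at both ends, $p'(\theta_1)^2\le q'(\theta_1)^2$ and $p'(\theta_2)^2\ge q'(\theta_2)^2$. Both functions map $(\theta_1,\theta_2)$ onto the same interval $I$, and their inverses satisfy $X_p>X_q$. A change of variables gives
\[
2\int_I\big[p''(X_p(s))-q''(X_q(s))\big]ds=\big[p'(\theta_1)^2-q'(\theta_1)^2\big]-\big[p'(\theta_2)^2-q'(\theta_2)^2\big]\le0.
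\]
The integrand is at least $[r(X_q(s))-r(X_p(s))]s\ge0$, so all these inequalities are equalities. Hence $p$ and $q$ solve the same equation on $(\theta_1,\theta_2)$ with the same Cauchy data at $\theta_1$, which is absurd.
\end{proof}

A \emph{ground state} is a positive radially nonincreasing solution of $Q''+rQ=f(Q)$. Since $Q''\ge\delta Q$ for $|\theta|\ge R$, the functions $Q,Q',Q''$ decay exponentially. Existence will be obtained in Lemma~\ref{lem:near}.

\begin{lemma}\label{lem:Q}
There is at most one ground state $Q$. The spectrum of $\cL:=\dthth+r-f'(Q)$ meets $[0,+\infty)$ only at a simple eigenvalue $\mu>0$.
\end{lemma}

\begin{proof}
On $(0,+\infty)$, the function $q:=-Q'\ge0$ satisfies $\cL q=r'Q\le0$, so $q>0$ by the strong maximum principle. Also, $g$ is not constant on $(0,Q(0)]$, since otherwise $Q''=(g(0)-r)Q>0$ everywhere.

Let $Q_1,Q_2$ be ground states with $Q_1(0)\le Q_2(0)$. Lemma~\ref{lem:ode} gives $Q_1\le Q_2$. Since $\int Q_1Q_2\,(g(Q_1)-g(Q_2))=0$, we get $g(Q_1)\equiv g(Q_2)$. Thus $Q_1$ and $Q_2$ are even solutions of one linear equation, and $Q_2=\kappa Q_1$ with $\kappa\ge1$. If $\kappa>1$, iterating $g(s)=g(s/\kappa)$ shows that $g$ is constant on $(0,Q_2(0)]$. Hence $\kappa=1$.

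The essential spectrum of $\cL$ lies in $(-\infty,-\delta]$, and $\int Q\cL Q=-\int Q^3g'(Q)>0$. So the top of the spectrum is a simple eigenvalue $\mu>0$. Suppose that the second eigenvalue $\mu_2$ exists and is nonnegative. By Sturm's theorem its eigenfunction $\psi_2$ has exactly one zero. It is therefore odd and, say, positive on $(0,+\infty)$. As $\psi_2(0)=q(0)=0$ and $r$ is not constant,
\[
\mu_2\int_0^\infty\psi_2q=\int_0^\infty\psi_2\,r'Q<0,
\]
a contradiction.
\end{proof}

From now on, $\psi>0$ is the eigenfunction of $\cL$ for $\mu$, with $\|\psi\|_2=1$.

\subsection{Critical solutions}

\begin{lemma}\label{lem:near}
The ground state $Q$ exists. Critical solutions satisfy
\begin{equation}\label{eq:crit}
\rho(t)\le C(\eps+e^{-\delta t})\quad(t\ge1),\qquad U(t)\le C(\omega^2+e^{-\delta t})\quad(t\ge2).
\end{equation}
Moreover, $\|U(t)-Q\|_\infty\to0$ as $(t,\eps)\to(+\infty,0)$, uniformly over all critical solutions.
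\end{lemma}

\begin{proof}
For $t\ge1$ we have $a\le K$, hence $\rho'\le C_0K\eps-\delta\rho$. With \eqref{eq:rho}, this gives the first bound. By monotonicity, the integral of $U(t)$ over any interval of length $2$ is at most $K/\phi(1)$. So $U(t+1)\le e^{\rmax}G(1)U(t)\le C$, and \eqref{eq:tail} gives the second bound.

Let $U_j$ be critical for $\eps_j\ge0$, with $\eps_j\to0$, and let $t_j\to+\infty$. By \eqref{eq:crit} and parabolic estimates, a subsequence of $U_j(t_j+\cdot)$ converges uniformly in $\theta$ and locally uniformly in time. The limit $Z$ is a radially nonincreasing solution of the local problem for $t\in\R$, with $Z\le C\omega^2$ and $Z(t,0)\ge s_0$. By interior estimates, the energy
\[
\int\Big(\frac12(\dth Z)^2-\frac12rZ^2+\int_0^Zf\Big)d\theta
\]
is bounded and has derivative $-\int(\dt Z)^2$. Thus, along sequences of times tending to $\pm\infty$, $Z$ converges to ground states, and the energies converge too. This proves that $Q$ exists. By uniqueness both limits equal $Q$, so the energy is constant and $Z\equiv Q$.
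\end{proof}

Wide plateaus remain far from $Q$ in $L^1$ for a long time. We therefore use the norm
\[
\|w\|_\eps:=\int(\omega+\eps)|w|.
\]

\begin{prop}\label{prop:contr}
There are $T_0\ge2$ and $c,C,\gamma>0$ such that, for all small $\eps\ge0$, the difference $w=\tilde U-U$ of any two critical solutions satisfies
\begin{equation}\label{eq:contr}
\|w(t)\|_\eps\le Ce^{-\gamma t}\|w(T_0)\|_\eps,\qquad t\ge T_0.
\end{equation}
For $t\ge T_0$ we also have $\int\omega\tilde U\ge c$ and, in \eqref{eq:w}, $|k-f'(Q)|\le\mu$.
\end{prop}

\begin{proof}
Let $\eta\in(0,1)$, to be chosen, and for $\eps\le\eta$ set $\cN(w):=\int(\omega+\eps/\eta)|w|$. By \eqref{eq:w},
\[
\dt w=\cL w+E,\qquad E:=(f'(Q)-k-\tilde\rho)w-\eps U\int w.
\]
Note that $\eps|\int w|\le\eta\cN(w)$ and that $\cN(U)\le C+\rho/\eta$ for $t\ge2$. By Lemma~\ref{lem:near}, if $T_0$ is large and $\eps$ is small in terms of $\eta$, then $\cN(E)\le C\eta\cN(w)$ for $t\ge T_0$, and the last two assertions of the proposition hold.

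Write $w(T_0+j\tau)=\xi_j\psi+z_j$ with $\int z_j\psi=0$, and let $m_j:=\max(|\xi_j|,\cN(z_j))$. By Lemmas \ref{lem:gap} and \ref{lem:Q},
\[
m_j\asymp\cN(w(T_0+j\tau)),\qquad\cN(e^{\tau\cL}z_j)\le Ce^{-\gamma\tau}\cN(z_j),
\]
with constants independent of $\eta$ and $\eps$. Fix $\tau$ such that $Ce^{-\gamma\tau}\le1/4$ and $e^{\mu\tau}\ge3$. By Duhamel's formula and Gronwall's lemma, we can then fix $\eta$ so small that
\[
|\xi_{j+1}|\ge3|\xi_j|-m_j/4,\qquad\cN(z_{j+1})\le m_j/2.
\]
If $|\xi_j|>\cN(z_j)$ for some $j$, this inequality persists and $|\xi_j|$ at least doubles at each later step. That contradicts \eqref{eq:crit}. Hence $m_j=\cN(z_j)$ for all $j$, so $m_{j+1}\le m_j/2$. Since $\eta$ is now fixed, \eqref{eq:contr} follows, with a new $\gamma$.
\end{proof}

\subsection{Growing solutions and proof of Theorem \ref{th:conv}}

\begin{prop}\label{prop:big}
For small $\eps>0$, all growing solutions $u=\eps U$ converge to the same stationary state $p_2$. As $\eps\to0$, $p_2\to\lambda\phi$ in $L^1\cap L^\infty$.
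\end{prop}

\begin{proof}
By \eqref{eq:rho}, $u(t)\le e^{\rmax}G(1)u(t-1)\le C$ for $t\ge2$. With \eqref{eq:tail} and parabolic estimates, this shows that orbits are relatively compact in $L^1$. Let $\Omega$ be the set of all limit points, as $t\to+\infty$, of all growing solutions. Each point of $\Omega$ lies on a solution defined for $t\in\R$ with values in $\Omega$. By \eqref{eq:tail} and Lemma~\ref{lem:grow},
\begin{equation}\label{eq:Om}
u\le C\omega^2,\qquad\int u\phi\ge c_0\qquad\text{for all }u\in\Omega.
\end{equation}
Let $D$ be the diameter of $\Omega$ in $L^1$. By invariance and \eqref{eq:lip}, its diameter in $L^\infty$ is at most $CD$. We shall prove that $D=0$. Below, $o(1)$ refers to $\eps\to0$.

\medskip\noindent\textbf{Step 1: $\Omega$ is within $o(1)$ of $\lambda\phi$ in $L^1\cap L^\infty$.}
Take $\eps_j\to0$ and solutions with values in the corresponding sets $\Omega$. Since $\|f_\eps\|_\infty\to0$, a subsequence converges to a solution of $\dt u=\dthth u+(r-\rho)u$ on $\R\times\R$ satisfying \eqref{eq:Om}. The function $u/\int u\phi$ solves $\dt q=\dthth q+(r-\lambda)q$ and is bounded in $L^1$ for $t\in\R$. By Lemma~\ref{lem:gap} it is a multiple of $\phi$. So $u=\rho(t)\phi$ with $\rho'=\rho(\lambda-\rho)$. As $\rho$ is bounded above and away from zero on $\R$, we get $\rho\equiv\lambda$.

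\medskip\noindent\textbf{Step 2: the tails.}
Let $\sigma_-\le\sigma_+$ be the infimum and supremum of $\int u$ over $\Omega$, and $\beta_-\le\beta_+$ those of $u(R)$. Then $\sigma_+-\sigma_-\le D$ and, by Step 1, $\ln(\beta_+/\beta_-)\le CD$. Consider the problems
\[
\dt q=\dthth q+(r-\sigma_\mp)q-f_\eps(q)\quad\text{for }\theta>R,\qquad q(t,R)=\beta_\pm,
\]
starting respectively from the supersolution $\beta_+$ and the subsolution $0$. Their solutions converge monotonically to bounded stationary solutions $q_\pm\ge0$. Comparing from initial times that tend to $-\infty$, we obtain
\[
q_-\le u\le q_+\quad\text{on }[R,+\infty),\qquad\text{for all }u\in\Omega.
\]
Since $q_\pm''\ge\delta q_\pm$, these functions are positive and convex, and $q_\pm'\le-\sqrt\delta\,q_\pm$.

Let $p(\theta):=q_+((1+\kappa)\theta)$, where $\kappa=C'D$ and $C'$ is a large constant. Then $p(R)\le\beta_+e^{-\sqrt\delta\kappa R}\le\beta_-$. Since $r$ is nonincreasing and $r\le-\delta$ on $[R,+\infty)$,
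\[
p''\ge(1+\kappa)^2\big[(\sigma_--r)p+f_\eps(p)\big]\ge(\sigma_+-r)p+f_\eps(p).
\]
Lemma~\ref{lem:ode} gives $p\le q_-$. Hence, for every $X\ge R$,
\[
\int_X^\infty(q_+-q_-)\le\int_X^\infty(q_+-p)\le\kappa Xq_+(X)+\kappa\int_X^\infty q_+\le CD(1+X)e^{-\sqrt\delta X}.
\]
For fixed $X$ and small $\eps$, Step 1 shows that every $u\in\Omega$ exceeds $\lambda\phi(X)/2$ on $[-X,X]$. Above this level $f_\eps'=o(1)$, by Assumption~\ref{ass:g}. Taking first $X$ large and then $\eps$ small, we conclude that
\begin{equation}\label{eq:fsmall}
\sup_{u,\tilde u\in\Omega}\|f_\eps(\tilde u)-f_\eps(u)\|_1\le o(1)D.
\end{equation}

\medskip\noindent\textbf{Step 3: conclusion.}
Let $w$ be the difference of two solutions defined for $t\in\R$ with values in $\Omega$. By Step 1 and \eqref{eq:fsmall},
\[
\dt w=\dthth w+(r-\lambda)w-\lambda\phi\int w+E,\qquad\sup_{t\in\R}\|E(t)\|_1\le o(1)D.
\]
Write $w=\xi\phi+z$ with $\int z\phi=0$. Lemma~\ref{lem:gap} and Duhamel's formula from $t=-\infty$ give $\|z\|_1\le o(1)D$. Next, $\xi$ is a bounded solution on $\R$ of
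\[
\xi'=-\lambda\xi-\lambda\int z+\frac{\int E\phi}{\int\phi^2},
\]
so $|\xi|\le o(1)D$. Thus $D\le o(1)D$, and $D=0$ for small $\eps$. The single point $p_2$ of $\Omega$ is stationary by invariance, and convergence to it is uniform by \eqref{eq:lip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:conv}]
Let $\eps>0$ be small and let $U$ be critical. Its time translates are critical too, so \eqref{eq:contr} shows that $\sup_{0\le s\le1}\|U(t+s)-U(t)\|_1$ decays exponentially. Hence $u(t)$ converges in $L^1$ to a stationary state $p_1$, and uniformly by \eqref{eq:lip}. By \eqref{eq:contr} again, $p_1$ does not depend on $U$, and $p_1/\eps\to Q$ by Lemma~\ref{lem:near}.

Vanishing solutions tend to $0$, and growing ones to $p_2\ne p_1$. Finally, a stationary state as in the statement satisfies $p''\ge\delta p$ for $|\theta|\ge R$. It is therefore admissible, and must equal $p_1$ or $p_2$.
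\end{proof}

\section{Persistence vs.\ extinction}\label{s:thresholds}

We now take $v_0=\1_{(-L,L)}$ and $h=H/\eps$. For given $\eps$ and $h$, we say that $L$ is vanishing, critical or growing if the corresponding solution is. To exclude two critical values, we show that the difference of the two solutions would violate \eqref{eq:contr}.

\subsection{The first threshold}

\begin{lemma}\label{lem:first}
Let $L_1>0$. For all small $\eps\ge0$ and all $h>0$, there is at most one critical $L\in(0,L_1]$, and it satisfies $hL\asymp1$. The constants and the bound on $\eps$ depend on $L_1$, but not on $h$.
\end{lemma}

\begin{proof}
If $L\le L_1$ is critical, then \eqref{eq:U1} gives $hL\ge c$, and \eqref{eq:a1} gives $cL\le K(1/h+C\eps L)$. Thus $hL\asymp1$ for small $\eps$, and $\rho\le C_T\eps$ on $[0,T]$.

Suppose that $L<\tilde L\le L_1$ are both critical. Let $w=\tilde U-U$ and $d=\|w(0)\|_1$. Let $w_0\ge0$ solve $\dt w_0=\dthth w_0+(r-k)w_0$ with $w_0(0)=w(0)$. By \eqref{eq:w} and \eqref{eq:lip}, $\|w(T)-w_0(T)\|_1\le C_T\eps d$. Moreover
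\[
\frac d{dt}\int w_0\psi=\int(\mu+f'(Q)-k)\,w_0\psi.
\]
The right-hand side is always at least $-2C_f\int w_0\psi$, and it is nonnegative for $t\ge T_0$. Hence $\int w_0(T)\psi\ge cd$ with $c$ independent of $T$. On the other hand, \eqref{eq:contr} and \eqref{eq:lip} give $\int w(T)\psi\le Ce^{-\gamma T}d$ for $T\ge T_0$. Therefore $c\le Ce^{-\gamma T}+C_T\eps$. This fails if we take $T$ large and then $\eps$ small.
\end{proof}

\subsection{Survival for intermediate data}

Consider the local problem, for which the comparison principle holds. Let $\mathcal H$ be the set of those $h>0$ for which some $L$ is not vanishing. If $L$ is not vanishing, neither is any larger width, and at most one of these is critical by Lemma~\ref{lem:first}. So $\mathcal H$ is also the set of those $h$ for which some $L$ is growing. It is therefore open, nonempty, stable under increasing $h$, and disjoint from $(0,s_0)$. We define $h_c$ by
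\[
\mathcal H=(h_c,+\infty).
\]
From now on $h\ge h_1>h_c$, and constants may depend on $h_1$. By Assumption~\ref{ass:g}, with $s=v/n$,
\begin{equation}\label{eq:Phi}
|\partial_v\Phi|=|f'(s)|\le C_f,\qquad0\le\partial_n\Phi=f(s)-sf'(s)\le C\min(1,v/n).
\end{equation}

\begin{lemma}\label{lem:mid}
There are $L_1,\kappa_0>0$ such that every $L\ge L_1$ with $\eps J(L)\le\kappa_0$ is growing.
\end{lemma}

\begin{proof}
Fix $h_2\in(h_c,h_1)$. Choose $L_1$ and $t_1\ge1$ such that the solution $Z$ of the local problem starting from $h_2\1_{(-L_1,L_1)}$ satisfies $\int Z(t_1)\phi>K$. By \eqref{eq:SW}, we have $n\le1/h_1+C\kappa_0\le1/h_2$ on $[0,t_1]$ if $\kappa_0$ is small. Since $\partial_n\Phi\ge0$, the function $Z/h_2$ is a subsolution of the equation for $v$ on $[0,t_1]$. Hence $U\ge h_2v\ge Z$ there, and $a(t_1)>K$.
\end{proof}

\subsection{The second threshold}

\begin{prop}\label{prop:second}
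For all small $\eps>0$ and all $h\ge h_1$, there is at most one critical $L$ with $\eps J(L)\ge\kappa_0$.
\end{prop}

Throughout this subsection we suppose that $L<\tilde L$ are two such values, and we mark with a tilde the quantities attached to $\tilde L$. We work on $[0,T]$, with $T\ge T_0$ and $\eps T\le1$. The symbol $o(\cdot)$ refers to $\eps\to0$ with $T$ fixed, uniformly in $t\in[0,T]$, $h$, $L$ and $\tilde L$. \emph{The constants $c,C$ do not depend on $T$.}

By \eqref{eq:n1} and \eqref{eq:U1}, we have $n(1)\asymp\tilde n(1)\asymp1$ and
\begin{equation}\label{eq:JL}
\kappa_0\le\eps J(L)\le\eps J(\tilde L)\le C,\qquad L\ge c/\eps.
\end{equation}
By \eqref{eq:vn}, $e^{-\rmax t}n'(t)$ is nonincreasing, so $n(t)\ge e^{-\rmax}t\,n(1)$ for $t\le1$. For $t\ge1$ we use $n'/n=\rho$ and \eqref{eq:crit}. This gives
\begin{equation}\label{eq:nb}
c\min(t,1)\le n(t),\ \tilde n(t)\le C,\qquad0\le t\le T.
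\end{equation}

We separate the two effects of widening the datum. Let $\hat v$ solve the first equation of \eqref{eq:vn} with the datum $\1_{(-\tilde L,\tilde L)}$, but with the function $n$ attached to $L$. Set
\[
z_0:=\hat v-v,\qquad z_1:=\hat v-\tilde v,\qquad\zeta:=\tilde n-n,\qquad\chi:=\1_{\{L\le|\theta|<\tilde L\}},\qquad\ell:=\eps\int W\chi.
\]
Thus $z_0$ is the gain from the added individuals, and $z_1$ is the loss from the added competition. We have $\zeta(0)=0$ and
\begin{equation}\label{eq:split}
\zeta'=\eps\int(z_0-z_1),\qquad U-\tilde U=\frac{\zeta\tilde U+z_1-z_0}n.
\end{equation}
By \eqref{eq:Phi},
\begin{equation}\label{eq:z0}
e^{-C_ft}S(t)\chi\le z_0(t)\le e^{C_ft}S(t)\chi.
\end{equation}
Hence $\zeta_0(t):=\eps\int_0^t\int z_0$ is nondecreasing, with $\zeta_0(1)\ge c\ell$ and $\zeta_0(T)\le C_T\ell$. Finally,
\begin{equation}\label{eq:z1}
\dt z_1=\dthth z_1+(r-k_1)z_1+b\,\zeta,\qquad z_1(0)=0,
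\end{equation}
where
\[
k_1:=\int_0^1\partial_v\Phi(\tilde v+sz_1,n)\,ds,\qquad b:=\int_0^1\partial_n\Phi(\tilde v,n+s\zeta)\,ds.
\]

Let $m(\theta):=e^{-(|\theta|-\tilde L)_+}$, which satisfies $G(t)m\le e^tm$. For $|\theta|\ge\tilde L$ we have $\tilde v\le C_Te^{-(|\theta|-\tilde L)^2/(4t)}$. So \eqref{eq:Phi}, \eqref{eq:JL} and \eqref{eq:nb} give
\begin{equation}\label{eq:b}
0\le b\le C\min\Big(1,\frac{\tilde v}{\min(t,1)}\Big)\le C_Tm,\qquad B(t):=\eps\int Wb(t)\le C_T.
\end{equation}

\begin{lemma}\label{lem:upper}
On $[0,T]$ we have
\[
|\zeta|\le C_T\ell,\qquad|z_1|\le C_T\ell\,m,\qquad|\zeta-\zeta_0|\le C_T\ell\int_0^TB,\qquad\int\omega z_0=o(\ell).
\]
Moreover $\|(U-\tilde U)(T_0)\|_\eps\le C\ell$.
\end{lemma}

\begin{proof}
By \eqref{eq:z1},
\begin{equation}\label{eq:duh}
|z_1(t)|\le C_T\int_0^t|\zeta(s)|\,S(t-s)b(s)\,ds.
\end{equation}
Integrating in $\theta$ and $t$, and using \eqref{eq:SW}, we find $|\zeta-\zeta_0|(t)\le C_T\int_0^tB|\zeta|$. Gronwall's lemma, \eqref{eq:b} and \eqref{eq:duh} give the first three bounds.

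By \eqref{eq:z0}, $\int\omega z_0\le C_T\int\omega\chi$. On the support of $\chi$ we have $|\theta|\ge c/\eps$ and, by Lemma~\ref{lem:W}, $W\ge c/\theta^2$. So $\omega/(\eps W)\le C|\theta|^3\omega=o(1)$ there, which gives the fourth bound.

For the last one take $T=T_0$. By \eqref{eq:split}, \eqref{eq:crit} and the previous bounds, it is enough to show that $\eps\int(z_0+|z_1|)(T_0)\le C\ell$. For $z_0$ this follows from \eqref{eq:z0} and \eqref{eq:SW}. For $z_1$ it follows from \eqref{eq:duh} once we know that $\eps\int S(T_0-s)b(s)\le C$. If $s\le1$, this quantity is at most $CB(s)$ by \eqref{eq:SW}. If $s\ge1$, it is at most $C\eps\int\tilde v(s)=C\tilde n(s)\tilde\rho(s)\le C$.
\end{proof}

The key point is that the wider datum suffers more cumulated competition.

\begin{lemma}\label{lem:key}
If $T$ is large, then $\zeta\ge-o(\ell)$ on $[0,T]$, and $\zeta(T)\ge c\ell-o(\ell)$.
\end{lemma}

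\begin{proof}[Proof when $r_\infty=-\infty$]
Let $\tau\in(0,1)$ and $X>0$. Since $\eps\int_0^T\int\tilde v\le\tilde n(T)\le C$, we deduce from \eqref{eq:b} that
\[
\int_0^TB\le C_T\tau+C_T\eps X+\frac C\tau\sup_{|\theta|\ge X}W.
\]
By Lemma~\ref{lem:W}, $W\to0$ at infinity. Choosing $\tau$, then $X$, then $\eps$, we get $\int_0^TB=o(1)$. So $\zeta=\zeta_0+o(\ell)$ by Lemma~\ref{lem:upper}, and the claim follows.
\end{proof}

\begin{proof}[Proof when $r_\infty>-\infty$]
Now $W\asymp1$. Setting $\Lambda:=2\eps L$ and $\tilde\Lambda:=2\eps\tilde L$, we have $\Lambda\asymp\tilde\Lambda\asymp1$ and $\ell\asymp\tilde\Lambda-\Lambda$. We compare \eqref{eq:vn} with the system
\begin{equation}\label{eq:VN}
V'=r_\infty V-\Phi(V,N),\qquad N'=\Lambda V,\qquad V(0)=1,\quad N(0)=1/h.
\end{equation}
Let $(\tilde V,\tilde N)$ be its solution with $\tilde\Lambda$ in place of $\Lambda$. Since $\ell$ may be arbitrarily small, we need the approximation of $\zeta$ to be accurate up to $o(\ell)$.

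\medskip\noindent\textbf{Step 1: approximation of each solution.}
By \eqref{eq:Phi} and Duhamel's formula,
\[
|v-V|(t)\le C_T\Big(G(t)\1_{\{|\theta|\ge L\}}+\int_0^tG(s)(r-r_\infty)\,ds+\int_0^t|n-N|\Big).
\]
The first two terms are $o(1)$ on $I_L:=\{\sqrt L\le|\theta|\le L-\sqrt L\}$. Also $\eps\int_{\R\setminus I_L}v\le C_T\eps\sqrt L=o(1)$. Thus $|n'-N'|\le o(1)+C_T\int_0^t|n-N|$, and $n-N=o(1)$. The same pointwise estimate, with $\tilde L$ in the first term, holds for $\hat v-V$, and we can argue likewise for $(\tilde v,\tilde n)$. Altogether,
\begin{equation}\label{eq:approx}
n-N=o(1),\quad\tilde n-\tilde N=o(1),\qquad\hat v-V=o(1),\quad\tilde v-\tilde V=o(1)\quad\text{on }I_{\tilde L}.
\end{equation}

\medskip\noindent\textbf{Step 2: the mass of $z_0$.}
Let $d:=\tilde L-L$ and $y(t,\theta):=\hat v(t,\theta+d)-v(t,\theta)$. Since $\hat v$ and $v$ involve the same $n$, the function $y$ solves a heat equation with a bounded potential, the datum $\1_{(-L-2d,-L)}$ and the source $(r(\theta+d)-r(\theta))\hat v(t,\theta+d)$.

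As $r'\in L^1$, the source has norm at most $C_Td$ in $L^1(\R)$, and $o(d)$ in $L^1(L/4,+\infty)$. The Gaussian bound on the kernel then gives $\int_{L/2}^\infty|y|=o(d)$. Similarly, $\int_0^{L/2}z_0=o(d)$ by \eqref{eq:z0}. Since $[L/2,L/2+d]=[L/2,\tilde L-L/2]\subset I_{\tilde L}$ for small $\eps$, we obtain
\[
\int_0^\infty z_0=\int_0^{L/2}z_0+\int_{L/2}^{L/2+d}\hat v+\int_{L/2}^\infty y=d\,V+o(d).
\]
By evenness, $\eps\int z_0=(\tilde\Lambda-\Lambda)V+o(\ell)$.

\medskip\noindent\textbf{Step 3: approximation of $\zeta$.}
Define $k_*(t)$ and $b_*(t)$ like $k_1$ and $b$, with $(V,\tilde V,N,\tilde N)$ in place of $(\hat v,\tilde v,n,\tilde n)$. The gradient of $\Phi$ is bounded and continuous on $\{v\ge0,\ n>0\}$. By \eqref{eq:nb} and \eqref{eq:approx}, the functions $k_1-k_*$, $b-b_*$ and $r-r_\infty$ are therefore $o(1)$ on $[\tau,T]\times I_{\tilde L}$, for each fixed $\tau>0$.

Recall that $|z_1|+|b\zeta|\le C_T\ell m$, and note that $\eps\int m\le C$ and $\eps\int_{\R\setminus I_{\tilde L}}m=o(1)$. We integrate \eqref{eq:z1} in $\theta$ and use Step 2 in \eqref{eq:split}. With $Y:=\eps\int z_1$, we find
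\[
Y'=(r_\infty-k_*)Y+\tilde\Lambda b_*\zeta+E_1,\qquad\zeta'=(\tilde\Lambda-\Lambda)V-Y+E_2,\qquad Y(0)=\zeta(0)=0,
\]
where $E_1$ and $E_2$ are $o(\ell)$ in $L^1(0,T)$. By \eqref{eq:VN}, the pair $(\tilde\Lambda(V-\tilde V),\tilde N-N)$ solves the same linear system with $E_1=E_2=0$. Gronwall's lemma gives
\begin{equation}\label{eq:zN}
\zeta=\tilde N-N+o(\ell).
\end{equation}

\medskip\noindent\textbf{Step 4: monotonicity in $\Lambda$.}
The function $P:=V/N$ solves $P'=-P(\Lambda P+g(P)-r_\infty)$ with $P(0)=h$. It is decreasing, $P(t)\le1/(\Lambda t)$, and $\tilde P\le P$. Since $N'/N=\Lambda P$,
\[
\ln(hN(t))=\int_{P(t)}^h\frac{\Lambda}{\Lambda s+g(s)-r_\infty}\,ds.
\]
The derivative of the integrand in $\Lambda$ is $(g(s)-r_\infty)/(\Lambda s+g(s)-r_\infty)^2$. It is positive, and at least $c$ for $s\le h_1$. Hence $\tilde N\ge N$.

If $T$ is so large that $P(T)\le h_1/2$, then $\ln(\tilde N(T)/N(T))\ge c(\tilde\Lambda-\Lambda)$. As $N(T)=n(T)+o(1)\ge c$, we get $\tilde N(T)-N(T)\ge c\ell$. We conclude by \eqref{eq:zN}.
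\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:second}]
Since $0\le b\le C$ and $\zeta\ge-o(\ell)$, the maximum principle in \eqref{eq:z1} gives $z_1\ge-o(\ell)$ uniformly in $\theta$. Recall that $\int\omega\tilde U(T)\ge c$ and $n(T)\asymp1$. By \eqref{eq:split}, \eqref{eq:contr} and Lemmas \ref{lem:upper} and \ref{lem:key},
\[
c\ell-o(\ell)\le\int\omega\,(U-\tilde U)(T)\le Ce^{-\gamma T}\|(U-\tilde U)(T_0)\|_\eps\le Ce^{-\gamma T}\ell.
\]
We divide by $\ell>0$, and take $T$ large and then $\eps$ small. This is a contradiction.
\end{proof}

\subsection{Proofs of Theorem \ref{th:sharp} and Proposition \ref{prop:many}}\label{ss:end}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Solutions of \eqref{eq:U} are subsolutions of the local problem, so (i) follows from the definition of $h_c$.

Let $h\ge h_1$, and let $\eps$ be small, with $\eps J(L_1)<\kappa_0$. The vanishing and the growing values of $L$ form disjoint open sets. Hence an interval without critical values is contained in one of them. Small $L$ are vanishing by \eqref{eq:U1}, and $L_1$ is growing by Lemma~\ref{lem:mid}. By Lemma~\ref{lem:first}, there is exactly one critical value $L_*\in(0,L_1)$, and $L_*\asymp1/h$. The interval $(0,L_*)$ is vanishing and $(L_*,L_1]$ is growing.

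If \eqref{eq:div} fails, $J$ is bounded by Lemma~\ref{lem:W}. For small $\eps$, Lemma~\ref{lem:mid} then shows that every $L\ge L_1$ is growing, and $L^*=+\infty$.

If \eqref{eq:div} holds, there is $L_2>L_1$ with $\eps J(L_2)=\kappa_0$, and $[L_1,L_2]$ is growing. Large $L$ are vanishing by Theorem~\ref{th:ext}. By Proposition~\ref{prop:second}, there is exactly one critical value $L^*>L_2$. The interval $[L_2,L^*)$ is growing and $(L^*,+\infty)$ is vanishing. The size of $L^*$ follows from \eqref{eq:JL} and Lemma~\ref{lem:W}.

In both cases, the limits are those found in the proof of Theorem~\ref{th:conv}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:many}]
Let $\varphi$ be Lipschitz and radially nonincreasing, with $\1_{(-1,1)}\le\varphi\le\1_{(-2,2)}$. Let $u_0\ge0$ be Lipschitz, compactly supported and radially nonincreasing.

For the datum $u_0+H\varphi$, the right-hand side of \eqref{eq:a1} tends to $c/\eps$ as $H\to+\infty$, with $c$ independent of $u_0$. If $\eps<c/K$, this datum is thus growing for large $H$. On the other hand, $u_0+\varphi(\cdot/L)$ is vanishing for all large $L$, by Theorem~\ref{th:ext}.

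Starting from $0$, apply these two operations alternately, $j$ times each. Join consecutive data by segments, and complete the family by letting $L\to+\infty$ in the last operation.
\end{proof}

\subsection{The critical strength of selection}

\begin{proof}[Proof of Theorem \ref{th:quad}]
Here constants depend only on $\rmax$ and $f$. Let $A:=\min(L,1/\alpha)\ge1$. For $|\theta|\le A$ we have $\rmax-r_*(\theta)=\alpha^2(|\theta|+1)^2\le4$. So Theorem~\ref{th:ext} gives extinction with $C_1=4e^{\rmax+C_f}/s_0$.

To prove survival we construct a trapping region for the mass and the variance. Let $\mathbb P$ and $\mathbb E$ refer to the probability density $u(t)/\rho(t)$, and let $M(t):=\mathbb E\,\theta^2$. Then
\begin{align}
\rho'&=\rho(\rmax-\alpha^2M-\rho)-\int f_\eps(u),\label{eq:m0}\\
M'&=2-\alpha^2\operatorname{Var}(\theta^2)-\operatorname{Cov}(\theta^2,g(U)).\label{eq:m2}
\end{align}

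\medskip\noindent\textbf{Step 1: estimates at a fixed time.}
The covariance is nonnegative, as $g(U)$ is nondecreasing in $|\theta|$. A radially nonincreasing density is a mixture of centered uniform densities, so $\mathbb E\,\theta^4\ge\frac95M^2$. Thus $M'\le2-\frac45\alpha^2M^2$, and comparison gives
\[
M(t)\le L^2+2t,\qquad\alpha^2M(t)\le\frac5{4t}+2\alpha.
\]
Let $t_1:=\max(3,5/\rmax)$. Then $\alpha^2M\le\rmax/2$ for $t\ge t_1$, and $M(t_1)\le CA^2$. From the explicit formula
\[
S(t)1=e^{\rmax t}(\cosh2\alpha t)^{-1/2}\exp\Big(-\frac\alpha2\tanh(2\alpha t)\,\theta^2\Big),
\]
we get $cA\le\int_{-L}^LS(t)1\le CA/\sqrt t$ for $0<t\le t_1$. Therefore
\[
\rho(t_1)=\frac{\eps\int v(t_1)}{n(t_1)}\ge\frac{cA}{1/H+CA}>\rho_0
\]
for some constant $\rho_0\in(0,\rmax/8]$.

\medskip\noindent\textbf{Step 2: a gradient bound.}
For $t\ge2$, the quantities $\rho$, $u$ and $\alpha^2M$ are bounded by a constant. By monotonicity $\frac23|\theta|^3u\le\rho M$, so $\alpha^2\theta^2u\le C$. Hence $|\dt u-\dthth u|\le C$, and $\dth u(t)$ is bounded in $C^{0,1/2}(\R)$ for $t\ge3$. As $u\ge0$, Taylor's formula gives $0\le u-x|\dth u|+Cx^{3/2}$ for all $x>0$. The choice $x=u^{2/3}$ yields
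\begin{equation}\label{eq:grad}
|\dth u|\le Cu^{1/3},\qquad t\ge3.
\end{equation}

\medskip\noindent\textbf{Step 3: the trapping region.}
Fix $s_1>s_0$ with $g(s_1)\le\rmax/2$. Suppose that, at some time $t\ge t_1$,
\begin{equation}\label{eq:trap}
\rho\ge\rho_0,\qquad M\le\eta^3/\eps^2,
\end{equation}
where $\eta>0$ is to be chosen. Splitting the integral at $|\theta|=\eta/\eps$ gives
\[
\frac1\rho\int\min(u,s_1\eps)\le\frac{2s_1\eta}{\rho_0}+\eta.
\]
Since $f_\eps(u)\le C\min(u,s_1\eps)$, we can fix $\eta$ so that \eqref{eq:trap} implies
\[
\int f_\eps(u)\le\frac{\rmax}4\rho,\qquad\mathbb P(U\ge s_1)\ge\frac12.
\]
By \eqref{eq:m0}, we then have $\rho'>0$ if $\rho=\rho_0$.

Next, write $D_0:=\{U\le s_0\}=\{|\theta|\ge\theta_0\}$ and $D_1:=\{U\ge s_1\}=\{|\theta|\le\theta_1\}$, where $\theta_1<\theta_0$. By monotonicity of $u$,
\[
\mathbb E(\theta^2\mid D_1)\le\frac{\theta_1^2}3\le\frac13\mathbb E(\theta^2\mid D_0),\qquad\mathbb E(\theta^2\mid D_0)\ge M.
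\]
If $\theta'$ is an independent copy of $\theta$, the covariance in \eqref{eq:m2} is half the expectation of
\[
(\theta^2-\theta'^2)\big(g(U(t,\theta))-g(U(t,\theta'))\big)\ge0.
\]
Keeping only the events where one variable lies in $D_0$ and the other in $D_1$, we obtain
\[
\operatorname{Cov}(\theta^2,g(U))\ge\frac{\rmax}2\,\mathbb P(D_0)\,\mathbb P(D_1)\,\frac23M\ge\frac{\rmax}6\,\mathbb P(D_0)M.
\]
By \eqref{eq:grad}, $\mathbb P(D_0)\ge c\int_{D_0}u^{2/3}|\dth u|\ge c\,\eps^{5/3}$. So, if $M=\eta^3/\eps^2$, then $M'\le2-c\eta^3\eps^{-1/3}$.

Finally, assume $\eps A\le c_1$, which forces $\eps\le c_1$. If $c_1$ is small, the last bound on $M'$ is negative, and by Step 1 both inequalities in \eqref{eq:trap} are strict at $t_1$. Hence \eqref{eq:trap} holds for all $t\ge t_1$.
\end{proof}

\end{document}
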